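\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\title{Exponential delays are unavoidable for monotone\\ queue-based random-access algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In queue-based CSMA, each node of an interference graph activates and deactivates at rates that depend on its own queue length. We show that no monotone choice of these rates gives low delay on general graphs. For every $\rho_0>0$ we exhibit graphs on $n$ nodes on which, at every load $\rho\in[\rho_0,1)$, the smallest achievable stationary mean queue length is $(1-\rho)^{-\Theta(n)}$. The rates may differ between nodes and may be tuned to the graph and the load. In particular:
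(1) the optimal heavy traffic exponent grows linearly with the size of the network;
(2) delays are exponential in that size even at a small fixed load.
On the same graphs, Max-Weight runs in linear time and has mean queue length at most $4/(1-\rho)$. The proof shows that monotone rules are constrained by the chromatic number, whereas capacity is governed by the fractional chromatic number.
\end{abstract}

\noindent\textbf{MSC:} Primary 60K25; secondary 60K35, 05C15.\\
\textbf{Keywords:} CSMA algorithms, delay lower bounds, heavy traffic, Kneser graphs.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper studies the best delay that a queue-based random-access algorithm can achieve. Packets arrive at the nodes of a graph, and neighboring nodes cannot transmit together. Each node competes for the medium, and gives it up, at rates determined by its own backlog. We do not fix these rates, but optimize over all monotone choices.

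\subsection{Context and motivation}

The Max-Weight algorithm~\cite{TE} stabilizes a constrained queueing network whenever this is possible, and on a fixed graph its queue lengths are $O(1/(1-\rho))$ at load $\rho$. It needs a central controller. The algorithms of~\cite{JW,RSS,SS,GS} achieve the same throughput in a distributed way, by adapting the rates of the Carrier-Sense Multiple-Access protocol to the backlogs. Algorithms whose rates are functions of the queue lengths are called queue-based CSMA (QB-CSMA).

Their weak point is delay. The stability proofs use slowly varying rates, and such rates produce very long queues~\cite{BBL}. This has led to the study of more aggressive ones. Castiel, Borst, Miclo, Simatos and Whiting~\cite{CBMSW} consider a ratio of activation to deactivation rate equal to $(1+q)^a$, where $q$ is the queue length and $a<1/2$. On a complete graph they obtain a deterministic heavy traffic limit on the scale $(1-\rho)^{-1/a}$, and they trace this scale to the idleness induced by the algorithm; see~\cite{Cas} for fluid limits. Their motivation is the search for the best compromise between throughput and delay within QB-CSMA.

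This raises the question of how good the best compromise is. Bouman, Borst and van Leeuwaarden~\cite{BBL} ask whether poor delay is inherent in these schemes or is caused by the particular rules that have been analyzed. Zocca, Borst, van Leeuwaarden and Nardi~\cite{ZBLN} ask whether queue-dependent rates can overcome the large heavy traffic exponents of constant rates.

\subsection{An inherent delay barrier}

We answer these questions for general interference graphs. Call a rule \emph{monotone} if a longer queue never makes a node less eager to activate or more eager to deactivate. We construct graphs on which every monotone rule is unstable or has mean queue length at least $(1-\rho)^{-cn}$. The constant $c>0$ is uniform in the number $n$ of nodes and in the load $\rho\in[\rho_0,1)$, where $\rho_0>0$ is prescribed in advance. Constant rates achieve $(1-\rho)^{-Cn}$ on these graphs. Queue dependence can therefore improve only the constant in the exponent.

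\subsection{Link with earlier lower bounds}

The earlier results that we know of concern particular rules or rest on a complexity assumption.

For \emph{constant rates}, slow mixing gives heavy traffic exponents that grow with the graph~\cite{BBL,ZBLN}. These arguments use the product form of the activity process, which is lost when the rates depend on the queues.

For \emph{queue-based rates}, the bounds of~\cite{BBL} involve the inverse of the rate function, and they weaken as the rule becomes more aggressive. Simatos, Bouman and Borst~\cite{SBB} identify a lingering effect that produces the exponent $2$ for aggressive rules in a slotted model with two groups of nodes. Ghaderi, Borst and Whiting~\cite{GBW} prove that sufficiently aggressive polynomial rules can be unstable on a six-node graph. They suggest that any positive power can fail on a large enough graph. None of this excludes a good rule adapted to each graph and load.

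Shah, Tse and Tsitsiklis~\cite{STT} show that, under a complexity assumption, no polynomial-time policy has low delay on all graphs, for a transient notion of delay. Our bound is unconditional and stationary, and it holds on graphs where Max-Weight is easy to compute.

Positive results are known at low load on graphs of bounded degree~\cite{JLNSW}, and for algorithms with additional mechanisms~\cite{LM,HL}.

\subsection{Methodological contribution}

An arbitrary rule has no separation of time scales and no tractable fluid limit. We use instead a single level attached to each node, which we call its \emph{wall}. A node is rarely far below its wall, and a large group of interchangeable nodes above their walls almost never releases the medium. Such a group thus behaves like an exhaustive server, whatever the rule. A coloring argument then shows that exhaustive service makes starvation periods grow geometrically.

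Two ideas come from earlier work. That exhaustive behavior can be inefficient, and that large networks can force it on milder rules, is the insight of~\cite{GBW}. Instability through ever longer starvation periods goes back to~\cite{KS,RS}. To our knowledge, the reduction of all monotone rules to this behavior and the role of the chromatic number are new.

\subsection{Organization of the paper}

Section~\ref{sec:model} contains the model, the results and a heuristic explanation. Section~\ref{sec:notation} sets up notation and splits the proof into three steps, which are carried out in Sections~\ref{sec:walls}, \ref{sec:up} and~\ref{sec:growth}. Section~\ref{sec:proof} completes the proofs, and Section~\ref{sec:open} discusses extensions and open problems.

\section{Model description and main result}\label{sec:model}

\subsection{Model description}

Let $G$ be a graph with a set $V$ of $n$ nodes. Packets arrive at node $v$ according to a Poisson process of rate $\lambda_v$. Let $Q_v\in\N=\{0,1,\dots\}$ be the queue length at $v$, and let $\sigma_v\in\{0,1\}$ indicate whether $v$ is active. An active node with a nonempty queue is \emph{serving}, and its packets leave at rate $1$. An active node deactivates at rate $g_v(Q_v)$. An inactive node makes attempts at rate $f_v(Q_v)$, and an attempt activates it if no neighbor is active. Thus $(Q,\sigma)$ has generator
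\begin{align*}
\cL F(q,\sigma)=\sum_{v\in V}\Big(&\lambda_v\big[F(q+e^v,\sigma)-F(q,\sigma)\big]
+\sigma_v\ind_{q_v>0}\big[F(q-e^v,\sigma)-F(q,\sigma)\big]\\
&+\sigma_vg_v(q_v)\big[F(q,\sigma-e^v)-F(q,\sigma)\big]\\
&+(1-\sigma_v)f_v(q_v)\prod_{u\sim v}(1-\sigma_u)\big[F(q,\sigma+e^v)-F(q,\sigma)\big]\Big),
\end{align*}
where $e^v$ is the $v$th unit vector. This is the model of~\cite{CBMSW} with a general graph and general rates.

A \emph{monotone rule} is a family $(f_v,g_v)_{v\in V}$ such that
\[
f_v:\N\to[0,\infty)\ \text{ is nondecreasing},\qquad g_v:\N\to[0,1]\ \text{ is nonincreasing}.
\]
The bound on $g_v$ says that a node does not release the medium faster than it can send a packet. Activation rates may be unbounded. The process does not explode, since activations and deactivations of a node alternate.

Examples are constant rates, the polynomial rates of~\cite{CBMSW}, the purely local versions of the rules of~\cite{RSS,SS,GS}, exponentially growing activation rates, random capture~\cite{FPR} and threshold rules. The functions may depend in any way on $v$, on $G$ and on the arrival rates.

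We measure performance by $\bar Q=n^{-1}\sum_vQ_v$. For equal arrival rates, Little's law makes $\E\bar Q$ proportional to the mean delay.

\subsection{Graphs and load}

Given a finite graph $H$ and $m\ge1$, the graph $H^{(m)}$ is obtained by replacing each vertex of $H$ by a \emph{block} of $2m$ pairwise nonadjacent nodes. Two nodes are adjacent when their blocks are adjacent in $H$. A block is \emph{up} if at least one of its nodes is active, and \emph{down} otherwise. While a block is up, the neighboring blocks are down and all attempts of its own nodes succeed.

The Kneser graph $KG(p,k)$, $p\ge2k$, has the $k$-subsets of $\{1,\dots,p\}$ as vertices, two of them being adjacent when they are disjoint. Its chromatic number is $p-2k+2$~\cite{Lov}, and its independence number is $\binom{p-1}{k-1}$~\cite{EKR}.

Take $H=KG(4k,k)$. At most a quarter of the blocks of $H^{(m)}$ can be up at once. Conversely, choose an element of $\{1,\dots,4k\}$ uniformly and activate all nodes in the blocks that contain it. This serves every node at rate $1/4$. Hence the arrival rates $\lambda_v=\rho/4$ correspond to load $\rho$. Let
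\[
\mathcal Q_{k,m}(\rho)=\inf\E\bar Q
\]
for this graph and these arrival rates, the infimum being over all monotone rules and all their stationary distributions.

\subsection{Main result}

\begin{thm}\label{thm:main}
For every $\rho_0\in(0,1)$ there exist $k$, $m_0$ and $0<c<C<\infty$ such that, for all $m\ge m_0$ and all $\rho\in[\rho_0,1)$,
\[
\left(\frac1{1-\rho}\right)^{cn}\ \le\ \mathcal Q_{k,m}(\rho)\ \le\ \left(\frac1{1-\rho}\right)^{Cn},
\qquad n=2m\binom{4k}{k}.
\]
The upper bound is achieved with constant rates. On the same graph, Max-Weight has $\E\bar Q\le4/(1-\rho)$.
\end{thm}

Since $k$ is fixed, a maximum weight schedule can be found with $O(n)$ operations. The lower bound follows from a general inequality between idleness and queue lengths, which needs no symmetry.

\begin{thm}\label{thm:general}
Let $\lambda\in(0,1)$, and let $H$ be a finite graph with a vertex whose neighbors induce a subgraph of chromatic number at least
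\[
K(\lambda)=\frac{300}{\lambda}\log\frac{512}{\lambda}.
\]
There exist $c>0$ and $m_0$, depending only on $H$ and $\lambda$, with the following property. Consider $H^{(m)}$ with $m\ge m_0$, any arrival rates $\lambda_v\ge\lambda$, any monotone rule and any stationary distribution. Let $\omega\in(0,1]$ satisfy
\begin{equation}\label{eq:omega}
\P(\text{the block of $v$ is up and $v$ is not serving})\le\omega,\qquad v\in V.
\end{equation}
Then
\[
\P\big(\bar Q\ge(2/\omega)^{cm}\big)\ge c.
\]
\end{thm}

The choice $\omega=1$ is always allowed and gives a bound exponential in $m$. In heavy traffic, stability forces $\omega$ to be small. Note also that the large queues are not a rare event.

\subsection{Intuition and discussion}

This subsection is heuristic and is not used in the proofs.

\subsubsection{Why monotone rules are exhaustive}
A block goes down only when all its nodes are inactive together. As long as it is up, its nodes evolve independently. For the block to go down in subexponential time, nearly all of them must therefore be reluctant to transmit. By monotonicity they are at least as reluctant at all lower queue lengths, so their queues cannot be drained much further. Hence a block that was starved for a time $x$, once it obtains the medium, keeps it for a time of order $\lambda x$.

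\subsubsection{Why the chromatic number appears}
Suppose that a block $A$ is up during $[0,x]$. A neighbor that obtains the medium at time $u\ge x$ keeps it until about $(1+\lambda)u$. On a logarithmic time axis these intervals have length about $\lambda$, and they are disjoint for adjacent blocks. They thus define a coloring of the neighbors of $A$. If $\chi$ colors are needed, some neighbor waits until about $e^{\lambda\chi}x$. It then starves $A$, whose next up period has length about $\lambda^2e^{\lambda\chi}x$. This exceeds $x$ when $\lambda\chi\gg\log(1/\lambda)$, and the periods grow geometrically.

Capacity depends on the fractional chromatic number, which for Kneser graphs is far smaller than $\chi$. This is why the load can be low.

\subsubsection{The role of idleness}
The growth stops when a block releases the medium by accident. If a node can afford to be idle only a fraction $\omega$ of the time, accidents occur at a rate of about $\omega^{cm}$. The idleness that sets the heavy traffic scale in~\cite{CBMSW} is thus raised here to a power proportional to the size of the network.

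\section{Notation and main steps of the proof}\label{sec:notation}

\subsection{Notation}

\subsubsection{General notation}
Until the end of Section~\ref{sub:general} we work in the setting of Theorem~\ref{thm:general}, and the process is stationary unless stated otherwise. Let $N$ be the number of vertices of $H$, so that $n=2mN$. Let $A$ be the vertex given by the hypothesis, and let $\cB$ consist of $A$ and its neighbors. Only the blocks of $\cB$ and their nodes are considered. A \emph{constant} depends only on $H$ and $\lambda$, and ``for large $m$'' means for $m$ larger than a constant.

Balancing the flow between two consecutive queue lengths gives
\begin{equation}\label{eq:cross}
\lambda_v\P(Q_v=q)=\P(Q_v=q+1,\ \sigma_v=1),\qquad q\in\N.
\end{equation}
So $v$ is serving with probability $\lambda_v$. As $v$ has a neighbor, $\lambda\le\lambda_v\le1-\lambda$. The same holds on each closed communicating class charged by the stationary distribution. Hence $v$ is both active and inactive on such a class, and $f_v$ is not identically zero. We write
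\begin{equation}\label{eq:noise}
Q_v(t)=Q_v(0)+\int_0^t\big(\lambda_v-\sigma_v(s)\ind_{Q_v(s)>0}\big)\d s+\cM_v(t),
\end{equation}
where the $\cM_v$ are orthogonal martingales with $\langle\cM_v\rangle(t)\le2t$.

We use two maximal inequalities, for $\zeta,t_0>0$. If $\xi$ is a stationary $\{0,1\}$-valued process, the maximal ergodic inequality~\cite{Kre} states that
\begin{equation}\label{eq:ergodic}
\P\Big(\exists t>0:\int_0^t\xi(s)\d s>\zeta t\Big)\le\frac{\E\xi(0)}{\zeta}.
\end{equation}
If $X$ is a martingale with $X(0)=0$ and $\langle X\rangle(t)\le at$, then Kolmogorov's inequality on the intervals $[0,2^jt_0]$, $j\ge1$, gives
\begin{equation}\label{eq:kolm}
\P\big(\exists t\ge0:|X(t)|>\zeta\max(t,t_0)\big)\le\frac{4a}{\zeta^2t_0}.
\end{equation}

\subsubsection{Back-off times}
Let $\tau_v(q)$ be the time until the first attempt of node $v$, started inactive with $q$ packets. Its law does not depend on the other nodes, because before the attempt the queue only receives arrivals. Since $f_v$ is nondecreasing, $\tau_v(q)$ is stochastically nonincreasing in $q$. Its mean $w_v(q)$ is positive and finite.

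\begin{lem}\label{lem:backoff}
For all $q\in\N$ and $t>0$,
\begin{gather}
\P(\tau_v(q)\le t)\le t/w_v(q),\label{eq:nbu}\\
f_v\big(q+\lfloor8w_v(q)\rfloor\big)\ge1/(5w_v(q)),\label{eq:f}\\
\E\big[\sigma_v\,g_v(Q_v)\,w_v(Q_v)\big]\le1.\label{eq:gw}
\end{gather}
\end{lem}

\begin{proof}
Write $\tau=\tau_v(q)$ and $w=w_v(q)$. By monotonicity and the Markov property, $\P(\tau>jt)\le\P(\tau>t)^j$. Summing over $j\ge0$ gives $w\le t/\P(\tau\le t)$, which is~\eqref{eq:nbu}.

Let $\varphi$ be the left-hand side of~\eqref{eq:f}. With probability at least $3/4$ there are at most $\lfloor8w\rfloor$ arrivals in $[0,2w]$. Hence $\frac12\ge\P(\tau>2w)\ge\frac34e^{-2\varphi w}$, which gives~\eqref{eq:f}.

Conditioning on the first jump gives $\lambda_v(w_v(q+1)-w_v(q))=f_v(q)w_v(q)-1$. In particular $f_vw_v\le1$. The function $F=(1-\sigma_v)w_v(q_v)$ is therefore bounded, $\cL F$ is bounded, and $\cL F\ge\sigma_vg_v(q_v)w_v(q_v)-1$. Now~\eqref{eq:gw} follows from $\E[\cL F]=0$.
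\end{proof}

\subsubsection{Constants, walls and stalls}
We fix the constants
\[
c_0=\frac{\lambda}{128},\quad \gamma=\frac{c_0^2}{8},\quad \eta=\frac{\lambda\gamma}{24},\quad \delta=\frac{\lambda\gamma}{96N},\quad C_1=\frac{64}{\lambda^3\delta^2},\quad h=1+\Big\lceil\frac{64}{\lambda^2\delta}\Big\rceil,
\]
and we put $M=C_1\omega\le C_1$. The \emph{wall} and the \emph{height} of node $v$ are
\[
b_v=\min\{q\in\N:g_v(q)w_v(q)\le M\},\qquad Z_v=Q_v-b_v.
\]
If the set is empty then $b_v=\infty$ and $Z_v=-\infty$. Otherwise we put $W_v=w_v(b_v)$. By monotonicity and~\eqref{eq:f},
\begin{equation}\label{eq:above}
g_v(Q_v)\le\frac M{W_v}\ \text{ if }Z_v\ge0,\qquad f_v(Q_v)\ge\frac1{5W_v}\ \text{ if }Z_v\ge8W_v.
\end{equation}

An interval $[s,t]$ with $0\le s<t$ is a \emph{stall} of a block if $t-s\ge\gamma t$ and the block is up for a total time at most $\lambda(t-s)/8$ in $[s,t]$. The \emph{ratio} of the stall is $(t-s)/t$.

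\subsection{Main steps}

\subsubsection{First step: queues rarely fall below their walls}

\begin{prop}\label{prop:walls}
If $i\ne j$ belong to the same block, then $\P(Z_i<-h,\ Z_j<-h)\le\delta$.
\end{prop}

\subsubsection{Second step: nodes above their walls hold the medium}

\begin{prop}\label{prop:hold}
Let $y>0$ and $r\ge1$. Start from any state in which $r$ nodes of a block are active and have height at least $y$. The probability that this block is down at some time in $[0,y/4]$ is at most $r\,y\,\theta_y^{\,r-1}$, where $\theta_y=1-e^{-M}+e^{-y/2}$.
\end{prop}

\subsubsection{Third step: stalls grow to exponential length}

\begin{prop}\label{prop:growth}
There are constants $c_2>0$ and $L\ge2$ such that, for large $m$, there is a number $T\ge(2/\omega)^{c_2m}$ with the following property. With probability at least $\lambda/12$, some block has a stall that ends in $[T,4L^2T]$.
\end{prop}

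A stall of length of order $T$ creates queues of order $T$, and Theorem~\ref{thm:general} will follow.

\section{Control of the queues below their walls}\label{sec:walls}

This section proves Proposition~\ref{prop:walls}. Put $\omega_0=\lambda^2\delta/16$.

Suppose first that $\omega>\omega_0$, so that $M\ge4/(\lambda\delta)$. Since $g_iw_i>M$ below the wall, \eqref{eq:cross} and~\eqref{eq:gw} give
\[
\P(Z_i\le-2)\le\frac1\lambda\,\P(\sigma_i=1,\ Q_i<b_i)\le\frac1{\lambda M}\le\delta,
\]
which is enough.

From now on $\omega\le\omega_0$. We show that two active nodes below their walls generate more idleness than~\eqref{eq:omega} allows. We may assume that $b_i,b_j\ge1$. Fix finite levels $\ell_i,\ell_j\in\N$ with $\ell_i<b_i$ and $\ell_j<b_j$. Exchanging $i$ and $j$ if necessary, assume that $w_i(\ell_i)\le w_j(\ell_j)$. Put
\[
D=\max(Q_i-\ell_i,\ Q_j-\ell_j),\qquad h'=h-1,\qquad \kappa=\lambda\delta/4,\qquad d=\kappa w_i(\ell_i).
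\]

\begin{lem}\label{lem:pair}
We have
\[
\P(\sigma_i=\sigma_j=1,\ D\le-h')\le\frac{4\omega}{\kappa M}+\kappa+\frac{2\omega}\lambda+\frac{16}{\lambda h'}.
\]
\end{lem}

\begin{proof}
Consider the event at time $0$, and let $R$ be the first deactivation time of $j$. We split the event into three parts.

\emph{The part where $R>d$.} Let $P_1=\P(\sigma_i=\sigma_j=1,\ Q_i\le\ell_i,\ R>d)$. An active node evolves autonomously until it deactivates. The probability that $j$ stays active for a further time $d$ is therefore a function $\psi(Q_j)$ of its queue length, and
\[
P_1=\E[\sigma_i\sigma_j\ind_{Q_i\le\ell_i}\psi(Q_j)].
\]
Call a deactivation of $i$ \emph{wasteful} if it occurs while $j$ is active and $Q_i\le\ell_i$, if $j$ then stays active for a time $d$, and if $i$ makes no attempt for a time $d/2$. Given the state at the deactivation, the last two events are independent. By~\eqref{eq:nbu} and monotonicity, the last one has probability at least $1-\kappa/2\ge1/2$. So wasteful deactivations occur at mean rate at least $g_i(\ell_i)P_1/2$.

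Each of them starts an interval of length $d/2$ during which the block is up and $i$ is inactive. These intervals are disjoint, so~\eqref{eq:omega} gives
\[
\omega\ge\frac d4\,g_i(\ell_i)P_1=\frac\kappa4\,g_i(\ell_i)w_i(\ell_i)P_1\ge\frac{\kappa M}4P_1.
\]

\emph{The part where $R\le d$ and $Q_j(R)\le\ell_j$.} By~\eqref{eq:gw}, deactivations of $j$ at a level at most $\ell_j$ occur at mean rate at most $1/w_j(\ell_j)$. This part thus has probability at most $d/w_j(\ell_j)\le\kappa$.

\emph{The part where $R\le d$ and $Q_j(R)>\ell_j$.} For $t\le R$, \eqref{eq:noise} and $\lambda_j\le1-\lambda$ give
\[
Q_j(t)\le Q_j(0)-\lambda t+\int_0^t\sigma_j(s)\ind_{Q_j(s)=0}\,\d s+\cM_j(t).
\]
By~\eqref{eq:omega} and~\eqref{eq:ergodic}, the integral is at most $\lambda t/2$ for all $t$, except with probability $2\omega/\lambda$. By~\eqref{eq:kolm} with $\zeta=\lambda/2$ and $t_0=2h'/\lambda$, we have $\cM_j(t)\le\lambda t/2+h'$ for all $t$, except with probability $16/(\lambda h')$. Outside these exceptional events $Q_j(R)\le Q_j(0)+h'\le\ell_j$, so this part does not occur.
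\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:walls}]
The process $D$ has jumps $\pm1$. It increases at rate at least $\lambda$. It decreases only through a departure from the unique node attaining the maximum, hence at rate at most $1$ and only when $i$ or $j$ is active. Balancing flows gives
\[
\lambda\P(D=z)\le\P(D=z+1,\ \sigma_i+\sigma_j\ge1).
\]
Sum over $z<-h'$. Since $\P(\sigma_i\ne\sigma_j)\le2\omega$ by~\eqref{eq:omega}, Lemma~\ref{lem:pair} yields
\[
\lambda\P(D<-h')\le\frac4{\kappa C_1}+\kappa+\frac{4\omega}\lambda+\frac{16}{\lambda h'}.
\]
Each of the four terms is at most $\lambda\delta/4$, so $\P(D<-h')\le\delta$. To conclude, take $\ell_v=b_v-1$ for $v=i,j$, or let $\ell_v\to\infty$ if $b_v=\infty$.
\end{proof}

\section{Control of the up periods}\label{sec:up}

We first prove Proposition~\ref{prop:hold}, and then give two further estimates on up periods.

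\begin{proof}[Proof of Proposition~\ref{prop:hold}]
As long as one of the $r$ nodes is active, all their attempts succeed. Up to the first time at which they are all inactive, they can therefore be coupled with $r$ independent isolated nodes. We claim that each isolated node $v$ is inactive at time $t\le y/4$ with probability at most $\theta_y$.

If $v$ is inactive at time $t$, one of two things has happened.
\begin{enumerate}
\item More than $y$ packets have left $v$ by time $y/4$. By a Chernoff bound for the Poisson law, this has probability at most $e^{(e-1)y/4-y}\le e^{-y/2}$.
\item At some time $s\le t$, node $v$ deactivated with $Z_v\ge0$ and began an inactive period longer than $t-s$.
\end{enumerate}
Construct the isolated node by drawing each inactive period, with its arrivals, at the moment it begins. The deactivations of the second kind then form a counting process with intensity at most $g_v(b_v)\P(\tau_v(b_v)>t-s)$ at time $s$. This bound is deterministic and its integral is at most $g_v(b_v)W_v\le M$. So there is no such deactivation with probability at least $e^{-M}$, which proves the claim.

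To reach the state where all $r$ nodes are inactive, one of them must deactivate while the others are inactive. Deactivation rates are at most $1$. By independence, the mean number of such transitions in $[0,y/4]$ is at most $(y/4)\,r\,\theta_y^{r-1}$.
\end{proof}

The next lemma shows that a node far above its wall cannot stay inactive during most of the time that its block is up.

\begin{lem}\label{lem:join}
If $b_v<\infty$, there is a martingale $\cN_v$ with $\cN_v(0)=0$ and $\langle\cN_v\rangle(t)\le(5+25C_1)W_vt$ such that the following holds. If $Z_v\ge8W_v$ throughout $[t_1,t_2]$, then the time in $[t_1,t_2]$ during which the block of $v$ is up is at most
\[
(1+5C_1)\int_{t_1}^{t_2}\sigma_v(s)\d s+5W_v+|\cN_v(t_1)|+|\cN_v(t_2)|.
\]
\end{lem}

\begin{proof}
Let $J^+(t)$ be the sum of $1/f_v(Q_v)$ over those activations of $v$ in $(0,t]$ that occur while its block is already up and $Z_v\ge8W_v$. Its compensator is the time during which the block is up, $v$ is inactive and $Z_v\ge8W_v$. By~\eqref{eq:above}, its jumps are at most $5W_v$.

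Let $J^-(t)$ be $5W_v$ times the number of deactivations of $v$ in $(0,t]$ that occur with $Z_v\ge0$. By~\eqref{eq:above}, its compensator grows at rate at most $5M\sigma_v$.

Let $\cN_v$ be $J^+-J^-$ minus its compensator. Then $\langle\cN_v\rangle$ grows at rate at most $5W_v+25MW_v$. Activations and deactivations alternate, so on an interval as in the statement the increment of $J^+-J^-$ is at most $5W_v$. This bounds the time during which the block is up and $v$ is inactive. Adding the time during which $v$ is active gives the result.
\end{proof}

The last lemma provides a first up period from which the growth can start. Let $\kappa_1=\lambda/(2+2C_1)$. Let $W^*$ be the largest $W_v$ among the nodes with a finite wall; such nodes exist by Proposition~\ref{prop:walls}.

\begin{lem}\label{lem:seed}
Let $x_1$ be a constant and let $x_0=\max(x_1,\kappa_1W^*)$. For large $m$, there is a block that is up throughout $[0,x_0]$ with probability at least $\lambda/3$.
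\end{lem}

\begin{proof}
Suppose that $x_0=\kappa_1W_v$ for some node $v$. Apply~\eqref{eq:gw} on $\{Q_v\le b_v\}$ and~\eqref{eq:above} on its complement. This gives $\E[\sigma_vg_v(Q_v)]\le(1+M)/W_v$. Hence $v$ is active throughout $[0,x_0]$ with probability at least $\lambda-\kappa_1(1+M)\ge\lambda/2$.

Suppose now that $x_0=x_1$, and take any block. Its number of active nodes is at most $2m$ and has mean at least $2m\lambda$. So this number is at least $\lambda m$ with probability at least $\lambda/2$. Deactivations can be generated by thinning independent Poisson clocks of rate $1$. The probability that the clocks of $\lambda m$ or more given nodes all ring by time $x_1$ is at most $(1-e^{-x_1})^{\lambda m}$, which is below $1/3$ for large $m$.
\end{proof}

\section{Growth of the stalls}\label{sec:growth}

This section proves Proposition~\ref{prop:growth}. We define an event of probability at least $\lambda/12$ on which the rest of the argument is deterministic.

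\subsection{The good event}

We choose the remaining constants in the following order. Put $L_1=64/(\lambda\gamma\kappa_1)$, and choose $L$ such that
\begin{equation}\label{eq:L}
L\ge\frac{24}\lambda\Big(L_1+2+5C_1+\frac5{\kappa_1}\Big),\qquad
\frac{20+100C_1}{\eta^2\kappa_1L}\le\frac{\lambda}{192N}.
\end{equation}
Put $\beta=\lambda\gamma/(40L)$ and $y_0=2C_1+2$. Choose $x_1$ such that
\begin{equation}\label{eq:x1}
x_1\ge\frac h\eta,\qquad x_1\ge\frac{16y_0}{\lambda\gamma},\qquad \frac8{\eta^2x_1}\le\frac\lambda{192N}.
\end{equation}
Finally, choose $c_1>0$ so small that
\[
\min\big(1-\tfrac12e^{-C_1},\ (2C_1+1)z\big)\le z^{c_1}\qquad\text{for all }z\in(0,1/2].
\]
With these constants, let $x_0$ be as in Lemma~\ref{lem:seed}, and define
\[
r=\lceil\beta m\rceil,\qquad p=\frac{c_1(r-1)}2,\qquad Y=(2/\omega)^{p/2},\qquad T=\frac Y{4L^2}.
\]
For large $m$ we have $p\ge2$ and $T\ge(2/\omega)^{c_2m}$, with $c_2=c_1\beta/8$.

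A block is \emph{primed} at a given time if at least $m/2$ of its nodes have height at least $-h$. A node $v$ is \emph{regular} if, for all $t\ge0$,
\[
|\cM_v(t)|\le\eta\max(t,x_0)\qquad\text{and, if $b_v<\infty$,}\qquad|\cN_v(t)|\le\eta\max(t,Lx_0).
\]
Let $\mathcal G$ be the event that the following four properties hold.
\begin{enumerate}
\item[(G0)] Some block is up throughout $[0,x_0]$.
\item[(G1)] For every block and every $t>0$, the time in $[0,t]$ during which the block is not primed is at most $\gamma t/4$.
\item[(G2)] Every block has at most $m/4$ nodes that are not regular.
\item[(G3)] Let $y\in[y_0,Y]$ be a power of $2$, and let $u\le16y/(\lambda\gamma)$. If at time $u$ at least $r$ nodes of a block are active with height at least $y$, then this block is up throughout $[u,u+y/8]$.
\end{enumerate}

\begin{lem}\label{lem:good}
For large $m$ we have $\P(\mathcal G)\ge\lambda/12$.
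\end{lem}

\begin{proof}
By Lemma~\ref{lem:seed}, it suffices to show that each of (G1), (G2) and (G3) fails with probability at most $\lambda/12$.

Split a block into $m$ pairs. If it is not primed, then in more than $m/2$ pairs both heights are below $-h$. By Proposition~\ref{prop:walls} and Markov's inequality, this has probability at most $2\delta$. By~\eqref{eq:ergodic}, (G1) fails with probability at most $8N\delta/\gamma=\lambda/12$.

Since $x_0\ge x_1$ and $W_v\le x_0/\kappa_1$, the bounds~\eqref{eq:kolm}, \eqref{eq:L} and~\eqref{eq:x1} show that a node fails to be regular with probability at most $\lambda/(96N)$. By Markov's inequality, (G2) fails with probability at most $8N\cdot\lambda/(96N)=\lambda/12$.

For (G3), fix a block and a value of $y$. Cover $[0,16y/(\lambda\gamma)]$ by at most $129/(\lambda\gamma)$ intervals of length $y/8$. In each interval, apply Proposition~\ref{prop:hold} at the first time, if any, at which $r$ nodes of the block are active with height at least $y$. If the block stays up for a time $y/4$ from then on, the conclusion of (G3) holds for every $u$ in that interval. So (G3) fails with probability at most
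\[
\frac{129N}{\lambda\gamma}\sum_yr\,y\,\theta_y^{r-1}.
\]
Put $z=\max(\omega/2,1/y)\le1/2$. As $y\ge y_0$, we have $\theta_y\le1-\frac12e^{-C_1}$. We also have $\theta_y\le C_1\omega+1/y\le(2C_1+1)z$. Hence $\theta_y\le z^{c_1}$. Moreover $z^p\le y^{-2}$, because $p\ge2$ and $y\le Y$. It follows that
\[
\theta_y^{r-1}\le z^{2p}\le2^{-p}y^{-2}.
\]
The sum over $y$ is therefore at most $2r\,2^{-p}$, which tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{What follows a stall}

\begin{lem}\label{lem:dichotomy}
On $\mathcal G$, let $[s,t]$ be a stall of a block $B$ with $x_0\le t\le Y/L$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $[t,Lt]$ is a stall of $B$;
\item[(ii)] for some $u\in[t,Lt]$, the block $B$ is up throughout $[u,\,u+c_0(u-s)]$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $u-s\ge\gamma u$ for all $u\ge t$. By (G1), $B$ is primed at some time $s'\in[s,(s+t)/2]$. By (G2), there is a set $I$ of at least $m/4$ regular nodes of $B$ whose heights at time $s'$ are at least $-h$.

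Let $v\in I$ and $u\ge t$, and put $S_v(u)=\int_t^u\sigma_v$. During $[s',t]$, node $v$ is active for a time at most $\lambda(t-s)/8$. Also $u-s'\ge(u-s)/2$. So~\eqref{eq:noise} gives
\[
Z_v(u)\ge-h+\frac{\lambda(u-s)}2-\frac{\lambda(u-s)}8-S_v(u)-2\eta u.
\]
By~\eqref{eq:x1}, $h+2\eta u\le3\eta u\le\lambda(u-s)/8$. Therefore
\begin{equation}\label{eq:height}
Z_v(u)\ge\frac{\lambda(u-s)}4-S_v(u),\qquad v\in I,\ u\ge t.
\end{equation}
Call a node of $B$ \emph{tall} at time $u$ if its height is at least $\lambda(u-s)/8$.

Suppose that at some time $u\in[t,Lt]$ at least $r$ nodes of $B$ are active and tall. Let $y$ be the power of $2$ with $\lambda(u-s)/16<y\le\lambda(u-s)/8$. Then $y\le Y$ and $u\le16y/(\lambda\gamma)$, and $y\ge y_0$ by~\eqref{eq:x1}. Since $y/8\ge c_0(u-s)$, property (G3) gives (ii).

Otherwise, fewer than $\beta m$ nodes are active and tall at each time of $[t,Lt]$. So some $v\in I$ is active and tall for a total time at most
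\[
4\beta Lt=\frac{\lambda\gamma t}{10}<\frac{\lambda(t-s)}8.
\]
This node is tall throughout $[t,Lt]$. Indeed, suppose not, and let $u$ be the infimum of the times in $[t,Lt]$ at which it is not tall. Then $S_v(u)<\lambda(t-s)/8$, and~\eqref{eq:height} gives $Z_v(u)>\lambda(u-s)/8$. This contradicts the right-continuity of $Z_v$. In particular $S_v(Lt)\le t$.

For $u\in[L_1t,Lt]$ we now have $Z_v(u)\ge\lambda\gamma u/8\ge8t/\kappa_1\ge8W_v$. Apply Lemma~\ref{lem:join} on this interval, and recall that $v$ is regular. The time in $[t,Lt]$ during which $B$ is up is at most
\[
L_1t+(1+5C_1)t+\frac{5t}{\kappa_1}+2\eta Lt\ \le\ \frac{\lambda(L-1)t}8,
\]
where we used $2\eta\le\lambda/12$ and~\eqref{eq:L}. This is (i).
\end{proof}

\subsection{The coloring argument}

Call a stall \emph{admissible} if it is a stall of $A$ with ratio at least $c_0/4$, or a stall of a neighbor of $A$ with ratio at least $1/2$.

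\begin{lem}\label{lem:color}
On $\mathcal G$, if an admissible stall ends at a time $t\in[x_0,T]$, then some admissible stall ends in $[(1+c_0/2)t,\ 4L^2t]$.
\end{lem}

\begin{proof}
There are two ways in which Lemma~\ref{lem:dichotomy} produces an admissible stall.
\begin{enumerate}
\item[(a)] In case (i), the new stall has ratio at least $1/2$, so it is admissible.
\item[(b)] In case (ii), suppose that $B$ is a neighbor of $A$ and that $u-s\ge u/2$. Then $A$ is down throughout $[u,(1+c_0/2)u]$, which is an admissible stall of $A$.
\end{enumerate}
Let $[s,t]$ be the given stall. If it belongs to a neighbor of $A$, then $u-s\ge u/2$ for all $u\ge t$. So (a) or (b) applies, and we are done.

Suppose that it belongs to $A$. By (a) we may assume that case (ii) holds. Thus $A$ is up throughout $[s',t']=[u,\,u+c_0(u-s)]$ for some $u\in[t,Lt]$. We have $t\le t'\le2u\le2Lt$, and
\[
t'-s'=c_0(u-s)\ge c_0^2u/4\ge\gamma t'.
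\]
So $[s',t']$ is a stall of every neighbor $B$ of $A$, and $Lt'\le Y$. Apply Lemma~\ref{lem:dichotomy} to each of these stalls. By (a) again, we may assume that every neighbor $B$ has a time $u_B\in[t',Lt']$ such that
\begin{equation}\label{eq:uB}
B\text{ is up throughout }[u_B,\ u_B+c_0(u_B-s')].
\end{equation}

We claim that $u_B>2t'$ for some $B$. If not, all the numbers $u_B-s'$ lie in $[\gamma t',2t']$. Give $B$ the color
\[
\left\lfloor\frac{\log\big((u_B-s')/(\gamma t')\big)}{\log(1+c_0)}\right\rfloor.
\]
If $B$ and $B'$ have the same color and $u_B\le u_{B'}$, then $u_{B'}$ lies in the interval~\eqref{eq:uB}. Both blocks are up at time $u_{B'}$, so they are not adjacent. The coloring is therefore proper. Since $2/\gamma=(512/\lambda)^2$ and $\log(1+c_0)\ge\lambda/129$, the number of colors is at most
\[
1+\frac{\log(2/\gamma)}{\log(1+c_0)}\le1+\frac{258}\lambda\log\frac{512}\lambda<K(\lambda).
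\]
This contradicts the hypothesis on $H$, and proves the claim.

For a block $B$ with $u_B>2t'$ we have $u_B-s'\ge u_B/2$. By (b), an admissible stall ends at time $(1+c_0/2)u_B\le2Lt'\le4L^2t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
We work on $\mathcal G$, which has probability at least $\lambda/12$ by Lemma~\ref{lem:good}. By (G0), either $A$ or one of its neighbors is down throughout $[0,x_0]$. If $x_0>T$, then $[0,T]$ is a stall and we are done. Otherwise $[0,x_0]$ is an admissible stall. Applying Lemma~\ref{lem:color} finitely many times gives a stall that ends in $(T,4L^2T]$.
\end{proof}

\section{Proof of main result}\label{sec:proof}

\subsection{First step: proof of Theorem~\ref{thm:general}}\label{sub:general}

Let $T$ and $L$ be as in Proposition~\ref{prop:growth}. For a block $B$, the martingale $\sum_{v\in B}\cM_v$ has increasing process at most $4mt$. By Kolmogorov's inequality, its absolute value exceeds $\eta mT$ somewhere in $[0,4L^2T]$ with probability at most $16L^2/(\eta^2mT)$. For large $m$, the following therefore holds with probability at least $\lambda/24$: no block has such a deviation, and some block $B$ has a stall $[s,t]$ with $T\le t\le4L^2T$.

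On this event, \eqref{eq:noise} shows that for all $u\in[(s+t)/2,t]$,
\[
\sum_{v\in B}Q_v(u)\ge2m\Big(\frac{\lambda(t-s)}2-\frac{\lambda(t-s)}8\Big)-2\eta mT\ge\frac{m\lambda\gamma T}2.
\]
Thus $\bar Q\ge\lambda\gamma T/(4N)$ during a time at least $\gamma T/2$ in $[0,4L^2T]$. By stationarity and Fubini's theorem,
\[
\P\Big(\bar Q\ge\frac{\lambda\gamma T}{4N}\Big)\ge\frac\lambda{24}\cdot\frac\gamma{8L^2}.
\]
Finally, $\lambda\gamma T/(4N)\ge(2/\omega)^{c_2m/2}$ for large $m$, because $2/\omega\ge2$. This proves Theorem~\ref{thm:general}. \qed

\subsection{Second step: proof of Theorem~\ref{thm:main}}

Put $\lambda=\rho_0/4$ and $\varepsilon=1-\rho$, and choose $k\ge K(\lambda)$. Let $H=KG(4k,k)$ and $N=\binom{4k}k$.

\subsubsection{The lower bound}
The neighbors of a vertex of $H$ induce $KG(3k,k)$, which has chromatic number $k+2$. So Theorem~\ref{thm:general} applies.

In stationarity, each block is up with probability at least $\rho/4$, and at most $N/4$ blocks are up at any time. Hence each block is up with probability at most
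\[
\frac N4-(N-1)\frac\rho4=\frac\rho4+\frac{N\varepsilon}4.
\]
Each node is serving with probability $\rho/4$. So~\eqref{eq:omega} holds with $\omega=\min(1,N\varepsilon/4)$.

If $\varepsilon\le N^{-2}$, then $2/\omega\ge\varepsilon^{-1/2}$. If $\varepsilon>N^{-2}$, then $2/\omega\ge2\ge\varepsilon^{-c'}$ with $c'=\log2/(2\log N)\le1/2$. In both cases, Theorem~\ref{thm:general} gives, for large $m$,
\[
\E\bar Q\ge c\,(2/\omega)^{cm}\ge(2/\omega)^{cm/2}\ge\varepsilon^{-cc'n/(4N)}.
\]

\subsubsection{The upper bound}
Take $f_v=1$ and $g_v=1/\nu$, with $\nu=2^{N+2}/\varepsilon$. Then $\sigma$ is a Markov process on its own, with stationary distribution proportional to $\nu^{\sum_v\sigma_v}$. Under this distribution, the set of blocks that are up is an independent set $S$ of $H$, with probability proportional to $z^{|S|}$, where $z=(1+\nu)^{2m}-1\ge\nu$. So $|S|=N/4$ with probability at least $1-2^N/\nu$. Given that its block is up, a node is active with probability at least $1-1/\nu$. Since $H$ is vertex-transitive, the probability $\pi_v$ that $v$ is active satisfies
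\[
\pi_v\ge\frac14\Big(1-\frac{2^N+1}\nu\Big)\ge\lambda_v+\frac\varepsilon8.
\]

We bound the queues through a Poisson equation, the tool used for averaging in~\cite{CBMSW}. From any state, all nodes are inactive at time $1$ with probability at least $p_0=(2e\nu)^{-n}$. Indeed, it suffices that no attempt clock rings and that every deactivation clock rings. By Doeblin's argument, the function
\[
\phi_v(\sigma)=-\int_0^\infty\big(\E_\sigma[\sigma_v(t)]-\pi_v\big)\d t
\]
satisfies $|\phi_v|\le1/p_0$, and it solves $\cL\phi_v=\sigma_v-\pi_v$. Consequently
\[
\cL\big(q_v^2+2q_v\phi_v\big)\le2q_v(\lambda_v-\pi_v)+2+\frac2{p_0}\le-\frac{\varepsilon q_v}4+\frac4{p_0}.
\]
The sum over $v$ of these test functions is bounded from below. The Foster--Lyapunov criterion~\cite{MT} gives positive recurrence and $\E\bar Q\le16/(\varepsilon p_0)$. Since $\varepsilon\le1-\rho_0<1$, this is at most $\varepsilon^{-Cn}$ for a constant $C$.

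\subsubsection{Max-Weight}
Max-Weight maximizes $\sum_v\sigma_vQ_v$ at all times. Comparison with the random schedule of Section~\ref{sec:model} shows that this maximum is at least $\frac14\sum_vQ_v$. The drift of $\sum_vQ_v^2$ is therefore at most $-\frac\varepsilon2\sum_vQ_v+2n$. The same criterion gives $\E\bar Q\le4/\varepsilon$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Extensions and directions for future research}\label{sec:open}

\subsection{Releases at packet completions}

In the model of~\cite{GBW}, a node deactivates only upon a departure. With unit service rates, it does so with probability $g_v(q)$ if it had $q$ packets just before, where $g_v(1)=1$ and $f_v(0)=0$. The lower bounds hold for monotone rules in this model as well, after two changes in the proof. The back-off time attached to a deactivation from level $q\ge1$ is $\tau_v(q-1)$, so that $w_v(q)=\E\tau_v(q-1)$. Queue lengths at deactivations are read just before the jump. The test function for~\eqref{eq:gw} is still the mean time to the next attempt.

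\subsection{Beyond monotone rules}

Monotonicity is used to say that a node which is willing to release the medium at some level is also willing at all lower levels. A nonmonotone rule could offer the medium at a sparse set of levels, and so use its queue as a clock. We do not know whether this can give polynomial delay on the graphs of Theorem~\ref{thm:main}. Our results also do not cover rules with additional memory or with information on other queues, such as the maximum queue length used in~\cite{SS,GS}. They show that an algorithm in this framework needs some such feature to have low delay on all graphs.

\subsection{Beyond dense graphs}

Our graphs have degrees of order $n$, and we have made no effort to optimize the constants. At low load, large degrees cannot be avoided, in view of the upper bounds of~\cite{JLNSW}. Near capacity, it would be interesting to know whether the optimal exponent is unbounded on graphs of bounded degree. In particular, the question of~\cite{ZBLN} remains open for the toric grid, which is bipartite and so offers no coloring obstruction.

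\end{document}
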